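\documentclass[12pt]{article}
\usepackage{a4}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fin}{fin}

\begin{document}
\title{Kostant's problem for singular highest weights and quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{sloppy}

\section{Introduction}

Let $\g$ be a complex reductive Lie algebra and $V(\lambda)$ its irreducible module with highest weight $\lambda$. The operators on $V(\lambda)$ that are locally finite under the adjoint action form an algebra $(\End V(\lambda))_{\fin}$, which contains the image of $U\g$. Kostant's problem \cite{Jo} asks for which $\lambda$ it contains nothing else. We call such weights \emph{positive}, and all others \emph{negative}.

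This question is basic for equivariant quantization. For arbitrary non-generic $\lambda$, Karolinsky, Stolin and Tarasov \cite{KST} realized $(\End V(\lambda))_{\fin}$ as a space of functions on the group, with a star-product given by the Shapovalov form. A weight is positive exactly when this quantized algebra is generated by $\g$.

Generic weights are positive \cite{Jo}, but negative weights exist already for $\gl_4$ \cite{MS2}. Most of the later work concerns the principal block of $\gl_N$. There the answer is constant on left cells \cite{MS1} and compatible with parabolic induction \cite{Ka}. It is known for $N\le7$ \cite{KM,KMM,CM0}, for fully commutative permutations \cite{MMM}, and for two further series of shapes \cite{CM2}; see also \cite{KoM} and the survey \cite{Ma}. Creedon and Mazorchuk \cite{CM1} showed that negativity is inherited from consecutive patterns, and that there are infinitely many minimal negative patterns. Much less is known when $\lambda+\rho$ is singular.

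In this paper we treat arbitrary weights of $\gl_N$. We attach to $\lambda$ a finite-dimensional simple module over a quiver Hecke algebra, and prove that $\lambda$ is positive if and only if this module has a double centralizer property (Theorem \ref{thm-criterion}). The rank $N$ does not appear in this property. The answer therefore depends only on an element of the crystal $B(\infty)$, and can be moved between different ranks and central characters.

To state the consequences, split the coordinates of $\lambda+\rho$ into classes modulo $\mathbb Z$. In a class with $m$ distinct values, rename these values $1,\dots,m$ in increasing order, and let $n_1,\dots,n_m$ be their multiplicities. Let $T$ be the Schensted insertion tableau of the resulting word, and $t_{rj}$ the number of letters $j$ in its $r$-th row. The classes can be treated one at a time.

Our main result solves Kostant's problem, in every rank, for all weights with at most four distinct values in each class. Such a weight is negative if and only if, for some class,
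\begin{equation}\label{eqn-four}
\min(t_{12},t_{23})>\max(t_{34},\ t_{12}+t_{13}-t_{24}).
\end{equation}
The proof uses the factorization of the dual canonical basis of $SL_4$.

We then determine all central characters of $\gl_N$ for which every highest weight is positive. This happens if and only if each class has $m\le3$, or has $m=4$ and
\begin{equation}\label{eqn-block}
|n_2-n_3|\ge n_1+n_4-1 .
\end{equation}
Finally, we extend the classification of \cite{MMM} from standard tableaux with two columns to a family of singular weights whose tableaux have any number of letters and columns.

We do not solve Kostant's problem for all weights of $\gl_N$. In particular, a combinatorial answer for the whole principal block remains open.

Our starting point, that Kostant's problem asks whether certain homomorphisms come from natural transformations, is known for the principal block \cite{KMM,CM1}. The categorical tools are those of Chuang and Rouquier \cite{CR,Ro} and of Khovanov and Lauda \cite{KL1,KL3}.

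Section \ref{Sect-cat} contains three lemmas on Kac--Moody 2-representations. In Section \ref{Sect-main} we prove the criterion and translate it into operations on tableaux. The classification theorems are proved in Section \ref{Sect-class}. The ground field is always $\C$.

\section{Categorical preliminaries}\label{Sect-cat}

Let $J\subset\C$. We regard $J$ as a Dynkin diagram in which $i$ is joined to $i+1$, and write $\nu_i=\langle\nu,\alpha_i^\vee\rangle$. Let $\mathcal U_J$ be the corresponding Kac--Moody 2-category \cite{KL3,Ro,Br}. We forget its grading and allow direct sums and summands of 1-morphisms. For a word $\B i=i_1\dots i_d$ put $E_{\B i}=E_{i_1}\cdots E_{i_d}$, and let $E^\gamma$ be the sum of all $E_{\B i}$ with $\alpha_{i_1}+\dots+\alpha_{i_d}=\gamma$. Define $F_{\B i}$ and $F^\gamma$ in the same way. We need the following facts.

\begin{itemize}
\item[(U1)] $E_i$ and $F_i$ are biadjoint, and $E_iF_j\simeq F_jE_i$ for $i\ne j$. If $\nu_i+n\le0$, the divided powers satisfy
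\[
F_iE_i^{(n+1)}1_\nu\simeq E_i^{(n+1)}F_i1_\nu\oplus\bigl(E_i^{(n)}1_\nu\bigr)^{\oplus|\nu_i+n|}.
\]
If $\nu_i+n\ge0$, the last summand moves to the other side. Hence every 1-morphism is a summand of a sum of 1-morphisms $F_{\B i}E_{\B j}$.
\item[(U2)] The quiver Hecke algebra $R(\gamma)$, generated by idempotents $e(\B i)$, dots and crossings, acts on $E^\gamma$ and, by adjunction, on $F^\gamma$. The 2-endomorphisms of $E^\gamma1_\nu$ are spanned by products of elements of $R(\gamma)$ and endomorphisms of $1_\nu$ \cite[Proposition 3.11]{KL3}.
\end{itemize}

Let $\mathcal U_J$ act integrably, with nilpotent dots, on an abelian category of finite length with finite-dimensional $\Hom$ spaces. For a simple object $L$, let $\eps_i(L)$ and $\varphi_i(L)$ be the largest powers of $E_i$ and $F_i$ that do not kill $L$. The simple objects form a crystal, and the following holds \cite[Proposition 5.20]{CR}.

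\begin{itemize}
\item[(U3)] Let $0\le a\le\eps=\eps_i(L)$. The head and the socle of $E_i^{(a)}L$ are isomorphic to $\te_i^aL$, which has multiplicity $\binom{\eps}{a}$ in $E_i^{(a)}L$. The algebra $\End(E_i^{(a)}L)$ has dimension $\binom{\eps}{a}$ and consists of symmetric polynomials in the dots. The object $\te_i^{\max}L:=E_i^{(\eps)}L$ is simple. The same holds for $F_i$.
\end{itemize}

Apply $\te_{i_1}^{\max},\te_{i_2}^{\max},\dots$ to $L$ in turn and record the exponents. We call the resulting sequences, for all choices of $i_1,i_2,\dots$, the \emph{$E$-strings} of $L$. The \emph{$F$-strings} are defined similarly.

All $R(\gamma)$-modules will be finite-dimensional, with nilpotent dots. We say that $\B i$ is a \emph{word} of a module $S$ if $e(\B i)S\ne0$. The functor $E_i$ acts on these modules by restriction, removing a last letter $i$. For finite $J$ the simple modules form the crystal $B(\infty)$, so they are determined by their $E$-strings. For dominant $\mu$, the simple modules having no word that begins with $i^{\mu_i+1}$, for any $i$, form the crystal $B(\mu)$ \cite{LV}. They are the simple modules over the cyclotomic quotients, whose module categories carry an action of $\mathcal U_J$ \cite{KK}.

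Fix a simple object $L$ and 1-morphisms $X,Y$. We call a morphism $XL\to YL$ \emph{natural} if it is the value at $L$ of a 2-morphism $X\to Y$. Let $C_L(X,Y)$ be the quotient of $\Hom(XL,YL)$ by the natural morphisms. It is additive in $X$ and $Y$ and compatible with the adjunctions. We say that $L$ is \emph{$J$-full} if all $C_L(X,Y)$ vanish.

\begin{lemma}\label{lem-full}
The following are equivalent:
\begin{itemize}
\item[\rm(a)] $L$ is $J$-full;
\item[\rm(b)] $R(\gamma)$ maps onto $\End(E^\gamma L)$ for all $\gamma$;
\item[\rm(c)] $R(\gamma)$ maps onto $\End(F^\gamma L)$ for all $\gamma$.
\end{itemize}
In particular, a $J$-full object is $J'$-full for every $J'\subset J$.
\end{lemma}

\begin{proof}
Endomorphisms of $1_\nu$ act on $L$ by scalars, so (a) implies (b) by (U2). Assume (b). By adjunction it is enough to show that $C_L(Z,1)=0$ for all $Z$, and by (U1) we may take $Z=F_{\B i}E_{\B j}$. Then $C_L(Z,1)\simeq C_L(E_{\B j},E_{\B i'})=0$, where $\B i'$ is $\B i$ reversed. The equivalence of (a) and (c) is symmetric.
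\end{proof}

\begin{lemma}\label{lem-heredity}
If $L$ is $J$-full, then so are $\te_i^{\max}L$ and $\tf_i^{\max}L$ for all $i\in J$.
\end{lemma}

\begin{proof}
Put $a=\eps_i(L)$, $G=E_i^{(a)}$, $G^*=F_i^{(a)}$ and $L'=GL$. Let $\pi:G^*L'\to L$ be the counit and $\eta:L'\to GG^*L'$ the unit, so that $G\pi\circ\eta$ is the identity of $L'$. Since $E_iL'=0$, the object $L'$ is $\{i\}$-full by Lemma \ref{lem-full}. Hence $G\pi:GG^*L'\to L'$ is natural for $L'$.

Any morphism $\phi:ZL'\to L'$ is the value at $L$ of a 2-morphism $\xi:ZG\to G$. Therefore
\[
\phi=\xi_L\circ ZG\pi\circ Z\eta=G\pi\circ\xi_{G^*L'}\circ Z\eta .
\]
All three factors on the right are natural for $L'$. The case of $\tf_i^{\max}$ is symmetric.
\end{proof}

The next lemma is our tool for proving fullness.

\begin{lemma}\label{lem-minimal}
Suppose that $J$ is finite, that $E^\gamma L=0$ for almost all $\gamma$, and that $L$ is not $J$-full. Then there are a dominant weight $\mu$ and simple modules $S,S'\in B(\mu)$, of the same weight as $L$, such that $C_L(E_{\B i},E_{\B j})\ne0$ for every word $\B i$ of $S$ and every word $\B j$ of $S'$.
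\end{lemma}

\begin{proof}
Choose $\gamma$ of maximal height with $C_L(E^\gamma,E^\gamma)\ne0$, and let $\mu$ be the weight of $E^\gamma L$. This space is an $R(\gamma)$-bimodule, and we take a simple subquotient $S\boxtimes S'$ of it. Here right modules are turned into left modules by the standard anti-involution, which preserves words. The claim about $C_L(E_{\B i},E_{\B j})$ is then clear.

Fix $i$ and put $n=\max(0,\mu_i+1)$. Suppose that $\B i$ begins with $i^n$. Apply (U1) with $\nu=\mu-n\alpha_i$, for which $\nu_i+n=\mu_i-n<0$. It shows that $E_{\B i}$ is a summand of a sum of copies of $F_iE_iE_{\B i}$. But
\[
C_L(F_iE_iE_{\B i},E_{\B j})\simeq C_L(E_iE_{\B i},E_iE_{\B j})=0
\]
by the choice of $\gamma$. Thus $C_L(E_{\B i},E_{\B j})=0$, and the same argument applies to $\B j$. So $\mu_i\ge0$, and no word of $S$ or $S'$ begins with $i^{\mu_i+1}$.
\end{proof}

\section{Kostant's problem and quiver Hecke algebras}\label{Sect-main}

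\subsection{General criterion}

Let $\g=\gl_N$. We write $\lambda+\rho=(a_1,\dots,a_N)$ and regard this sequence as a word $a$. Tensoring with $\C^N$ and its dual defines an action of $\mathcal U_\C$ on the category $\mathcal O$ \cite{CR,Ro,BSW}. The functor $F_i$ changes one coordinate $i$ of the central character to $i+1$, and $E_i$ does the opposite. The crystal on the modules $V(\lambda)$ is the usual crystal on words, in which each letter $i+1$ is bracketed with a later letter $i$ \cite{BK1,Lo}.

Let $J(\lambda)$ be the finite set of all $i\in\C$ for which there are coordinates $a_p,a_q$ with $i-a_p\in\mathbb Z_{\ge0}$ and $a_q-i\in\mathbb Z_{>0}$.

\begin{proposition}\label{prop-kostant-full}
Let $J\supset J(\lambda)$. Then $\lambda$ is positive if and only if $V(\lambda)$ is $J$-full.
\end{proposition}

\begin{proof}
Put $L=V(\lambda)$ and $W_d=(\C^N)^{\otimes d}$. The cokernel of $U\g\to(\End L)_{\fin}$ is a sum of irreducible representations of $PGL_N$. Each such representation occurs in $\End W_d$ for some $d$. Hence $\lambda$ is positive if and only if the map
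\[
(U\g\otimes\End W_d)^{\g}\longrightarrow\bigl((\End L)_{\fin}\otimes\End W_d\bigr)^{\g}=\End_\g(L\otimes W_d)
\]
is surjective for all $d$.

Apply the first fundamental theorem of invariant theory to the associated graded algebra of the source. It shows that the source is generated by the center of $U\g$, the symmetric group $S_d$, and the Casimir tensor acting on $U\g$ and the first factor of $W_d$. The center acts on $L$ by scalars, so the image is that of the degenerate affine Hecke algebra. By \cite{BK2,Ro} it coincides with the image of the algebras $R(\gamma)$, where $\gamma$ has height $d$. By Lemma \ref{lem-full}(c), $\lambda$ is positive if and only if $L$ is $\C$-full.

Let $J_+=\bigcup_p(a_p+\mathbb Z_{\ge0})$. We have $F_{\B i}L=0$ unless all letters of $\B i$ lie in $J_+$. So $\C$-fullness is equivalent to $J_+$-fullness, by Lemma \ref{lem-full}(c). For a word $\B i$ in the letters of $J_+$ we have $E_{\B i}L=0$ unless all its letters lie in $J(\lambda)$. So $J_+$-fullness is equivalent to $J(\lambda)$-fullness, by Lemma \ref{lem-full}(b). The last statement of that lemma gives the result for every $J\supset J(\lambda)$.
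\end{proof}

\begin{proposition}\label{prop-klr}
Let $J$ be finite and let $L\in\mathcal O$ be simple. There is a simple $R(\beta)$-module $D$, for some $\beta$, that has the same $E$-strings as $L$ and satisfies
\[
\End_\g(E^\gamma L)\simeq\End_{R(\beta-\gamma)}(E^\gamma D)
\]
for all $\gamma$, compatibly with the maps from $R(\gamma)$.
\end{proposition}

\begin{proof}
Apply operators $\te_i$, $i\in J$, to $L$ until we reach a simple module $L_0$ killed by all these $E_i$. Let $\kappa$ be its weight. Let $\mathcal P$ consist of the summands of sums of modules $F_{\B i}L_0$. By (U1), $\mathcal P$ is stable under $\mathcal U_J$, and so is the Serre subcategory $\mathcal A$ that it generates. By (U3), $L$ is both a quotient and a submodule of an object of $\mathcal P$. Hence so is every $E^\gamma L$.

The only simple object of weight $\kappa$ in $\mathcal A$ is $L_0$, and it has no self-extensions in $\mathcal O$. Thus $L_0$ is projective in $\mathcal A$, and so is every object of $\mathcal P$. For $M\in\mathcal A$ of weight $\kappa-\beta$ put
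\[
\Phi M=\Hom_\g(F^\beta L_0,M)=\Hom_\g(L_0,E^\beta M).
\]
This is an $R(\beta)$-module. The functor $\Phi$ commutes with the $E_i$ and with their 2-morphisms, and $\Phi M=0$ only if $E^\beta M=0$.

The module $L_0$ trivially satisfies condition (b) of Lemma \ref{lem-full}. Hence $R(\beta)$ maps onto $\End(F^\beta L_0)$. So $\Phi$ is the quotient functor attached to a projective object. It takes simple modules to simple modules or to zero. It is bijective on $\End M$ whenever it kills no simple quotient and no simple submodule of $M$.

By biadjointness, $\Phi$ kills no simple quotient and no simple submodule of an object of $\mathcal P$. The same is then true for every $E^\gamma L$. Therefore $D=\Phi L$ has the required properties.
\end{proof}

We call a simple $R(\beta)$-module $D$ \emph{balanced} if the map $R(\gamma)\to\End_{R(\beta-\gamma)}(E^\gamma D)$ is surjective for all $\gamma$. Lemma \ref{lem-full} and Propositions \ref{prop-kostant-full} and \ref{prop-klr} give our criterion.

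\begin{theorem}\label{thm-criterion}
Let $J\supset J(\lambda)$ be finite, and let $D$ be the simple quiver Hecke module with the same $E$-strings as $V(\lambda)$. Then $\lambda$ is positive if and only if $D$ is balanced.\qed
\end{theorem}

The roles of $E$ and $F$ may be exchanged in Proposition \ref{prop-klr}. This gives the following.

\begin{corollary}\label{cor-strings}
Let $J$ be finite. Consider two simple highest weight modules, possibly over general linear algebras of different ranks. If they have the same $E$-strings, or the same $F$-strings, then one is $J$-full if and only if the other is.\qed
\end{corollary}

\begin{example}
Suppose that $D$ is homogeneous in the sense of \cite{KR}, that is, attached to a skew Young diagram. Its restriction to each $R(\beta-\gamma)\otimes R(\gamma)$ is simple or zero. So $D$ is balanced by Burnside's theorem, and all weights leading to $D$ are positive.
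\end{example}

\subsection{Application to tableaux}

Let $a$ be a word in the letters $1,\dots,m$, and take $J=\{1,\dots,m-1\}$. The strings of $a$ depend only on its insertion tableau $T$. Thus we may speak of positive and negative semistandard tableaux, and of the simple module $D_T$. In our convention finite-dimensional $\g$-modules correspond to tableaux with one column, which is transpose to the convention of \cite{CM1,MMM}.

We also use the algebra generated by the flag minors $\Delta_I$, $I\subset\{1,\dots,m\}$. It is the sum of all irreducible polynomial $\gl_m$-modules. The Chevalley generators $e_i,f_i$ act on it by derivations, with $e_i$ replacing $i+1$ by $i$ in $I$. Let $b_T$ be its dual canonical basis. We call $\Delta_{\{1,\dots,r\}}$ and $\Delta_{\{r,\dots,m\}}$ the \emph{frozen} minors. We recall four facts.

\begin{itemize}
\item[(B1)] The largest $n$ with $e_i^nb_T\ne0$ is $\eps_i(T)$, and for this $n$ we have $e_i^{(n)}b_T=b_{\te_i^{\max}T}$. The kernel of $e_i$ is spanned by basis elements. The same holds for $f_i$ \cite{Kas,BZ}. By the Leibniz rule, $\eps_i$ and $\varphi_i$ are additive on products, and $\te_i^{\max}$ and $\tf_i^{\max}$ act factor by factor.
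\item[(B2)] Multiplication by a frozen minor preserves the basis \cite{Kas,BZ}.
\item[(B3)] The numbers $t_{rj}$ with $r<j$ are related to one of the $E$-strings by an invertible linear map \cite{Li}. Hence, if $b_Tb_{T'}$ is proportional to $b_{T''}$, then they are equal, and $T''$ is the row-by-row union of $T$ and $T'$.
\item[(B4)] The specialization $\Delta_{\{1,\dots,r\}}=1$ takes $b_T$ to the class of $D_T$. It turns the product into induction $\circ$, and $e_i$ into $E_i$ \cite{VV}.
\end{itemize}

\begin{theorem}\label{thm-moves}
Let $T$ be a semistandard tableau.
\begin{itemize}
\item[\rm(a)] If $T$ is positive, then so are $\te_i^{\max}T$ and $\tf_i^{\max}T$.
\item[\rm(b)] If $T$ is positive, then so is the tableau of the subword formed by any interval of letters.
\item[\rm(c)] If $\varphi_i(T)=0$, then $T$ is positive if and only if $\te_i^{\max}T$ is.
\item[\rm(d)] Multiplying $b_T$ by a frozen minor does not change the answer.
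\end{itemize}
Moreover, an arbitrary weight is positive if and only if the tableaux attached to all its classes in the Introduction are positive.
\end{theorem}

\begin{proof}
Part (a) is Lemma \ref{lem-heredity}. In (c) we have $T=\tf_i^{\max}\te_i^{\max}T$, so (a) applies in both directions. For (b), restrict to the subdiagram given by the interval and use Lemma \ref{lem-full} and Corollary \ref{cor-strings}. A frozen minor is killed by all $e_i$ or by all $f_i$. So multiplication by it preserves the $E$-strings or the $F$-strings, which proves (d).

For an arbitrary weight, $J(\lambda)$ is a disjoint union of intervals, one for each class. Up to Morita equivalence, $D$ is the outer tensor product of the modules attached to the classes. The commutant of a tensor product is the tensor product of the commutants, so $D$ is balanced if and only if each factor is. Finally, if the letter $i$ is absent, then $\varphi_i=0$ and $\te_i^{\max}$ renames $i+1$ as $i$. So by (c) the gaps between the values of a class may be closed.
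\end{proof}

We call the operation in (c), and its inverse, a \emph{reflection}. For standard tableaux, part (b) is the theorem of \cite{CM1} on consecutive patterns.

\section{Positive and negative weights}\label{Sect-class}

\subsection{Two negative families}

Recall that the words of $D_1\circ D_2$ are the shuffles of words of $D_1$ and $D_2$.

\begin{lemma}\label{lem-obstruction}
Suppose that $D=D_1\circ D_2$ is simple. Let $\B w_1$ and $\B w_2$ be words of $D_1$ and $D_2$ with the same first letter $i$. Assume for $r=1,2$ that whenever a shuffle of a word of $D_1$ and a word of $D_2$ ends with $\B w_r$, this ending comes entirely from $D_r$. Then $D$ is not balanced.
\end{lemma}

\begin{proof}
Write $\B w_1\B w_2=i\,\B j_1$ and $\B w_2\B w_1=i\,\B j_2$, and put $\gamma=\beta-\alpha_i$. By the Mackey theorem \cite{KL1}, the restriction of $D$ to $R(\alpha_i)\otimes R(\gamma)$ has a filtration with two layers. The $r$-th layer accounts for the shuffles whose first letter comes from $D_r$. By assumption, $i\,\B j_r$ occurs only in the $r$-th layer.

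Let the $r$-th layer be the submodule, and let $s\ne r$. This submodule contains $E_{\B j_r}D$ and is killed by $e(\B j_s)$. So $R(\gamma)$ induces only the zero map $E_{\B j_r}D\to E_{\B j_s}D$. But these are non-zero modules over $R(\alpha_i)=\C[x]$ on which $x$ is nilpotent. Hence there is a non-zero homomorphism between them.
\end{proof}

\begin{proposition}\label{prop-neg-four}
For $x,y\ge1$ the basis element $\Delta_{14}^x\Delta_{23}^y$ is negative.
\end{proposition}

\begin{proof}
This monomial belongs to the basis by \cite{BZ}; see the next subsection. Let $D_1$ and $D_2$ correspond to $\Delta_{23}^y$ and $\Delta_{14}^x$. All words of $D_1$ end with $1$, and all words of $D_2$ end with $3$. Lemma \ref{lem-obstruction} applies with $\B w_1=2^y1^y$ and $\B w_2=2^x3^x$.
\end{proof}

For $y\ge0$ let $T_y$ be the hook tableau with first row $1\,3^y\,4$ and first column $1,2,5$.

\begin{proposition}\label{prop-neg-five}
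For $y\ge1$ the tableau $T_y$ is negative.
\end{proposition}

\begin{proof}
Among the tableaux of its shape and content, $T_y$ is the only one with $\eps_1=\eps_4=0$. The element $\Delta_3^y(\Delta_{125}\Delta_4-\Delta_{124}\Delta_5)$ lies in the same weight space of the same irreducible module, and is killed by $e_1$ and $e_4$. By (B1) it is proportional to $b_{T_y}$. This also holds for $y=0$, so $b_{T_y}=\Delta_3^y\,b_{T_0}$ by (B3).

Let $D_1$ and $D_2$ correspond to $\Delta_3^y$ and $b_{T_0}$. All words of $D_1$ end with $2$. Applying the derivations $e_i$ to $b_{T_0}$, we find that the words of $D_2$ are
\[
13243,\quad 31243,\quad 13423,\quad 31423,\quad 34123 .
\]
Take $\B w_1=1^y2^y$ and $\B w_2=13243$. An ending $\B w_1$ contains no $3$, so it comes from $D_1$. In an ending $\B w_2$ the letters $3,4,3$ come from $D_2$. So does the letter $2$, since every word of $D_2$ has a $2$ between its two letters $3$. The remaining letter $1$ cannot be the last letter of a word of $D_1$. Hence Lemma \ref{lem-obstruction} applies.
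\end{proof}

The cases $x=y=1$ of these propositions are the known examples $2143$ and $14325$ of \cite{MS2,KM}.

\subsection{The case of four letters}

Let $m=4$, and put $\Omega=\Delta_{124}\Delta_3-\Delta_{123}\Delta_4$. Its tableau has rows $13$, $2$, $4$. By a theorem of Berenstein and Zelevinsky \cite{BZ} (see also \cite{GLS}), the dual canonical basis consists of the monomials in the frozen minors and the nine elements below that contain no incompatible pair. The values of $\eps_i$ and $\varphi_i$ on these nine elements are $0$ or $1$.
\[
\begin{array}{c|c|c|l}
 & i\text{ with }\eps_i=1 & i\text{ with }\varphi_i=1 & \text{incompatible with}\\ \hline
\Delta_2 & 1 & 2 & \Delta_{13},\ \Delta_{14},\ \Delta_{134}\\
\Delta_3 & 2 & 3 & \Delta_{14},\ \Delta_{24},\ \Delta_{124}\\
\Delta_{13} & 2 & 1,3 & \Delta_2,\ \Delta_{24},\ \Delta_{124},\ \Omega\\
\Delta_{14} & 3 & 1 & \Delta_2,\ \Delta_3,\ \Omega\\
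\Delta_{23} & 1 & 3 & \Delta_{124},\ \Delta_{134},\ \Omega\\
\Delta_{24} & 1,3 & 2 & \Delta_3,\ \Delta_{13},\ \Delta_{134},\ \Omega\\
\Delta_{124} & 3 & 2 & \Delta_3,\ \Delta_{13},\ \Delta_{23}\\
\Delta_{134} & 2 & 1 & \Delta_2,\ \Delta_{23},\ \Delta_{24}\\
\Omega & 2 & 2 & \Delta_{13},\ \Delta_{14},\ \Delta_{23},\ \Delta_{24}
\end{array}
\]

\begin{theorem}\label{thm-four}
For a tableau $T$ with letters in $\{1,2,3,4\}$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] $T$ is negative;
\item[\rm(b)] the monomial $b_T$ contains both $\Delta_{14}$ and $\Delta_{23}$;
\item[\rm(c)] inequality \eqref{eqn-four} holds.
\end{itemize}
In particular, all tableaux with at most three distinct letters are positive.
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{lem-reduction}
By reflections and removal of frozen minors, $b_T$ can be reduced to $\Delta_{14}^x\Delta_{23}^y$ with $x,y\ge1$ if condition {\rm(b)} holds, and to $\Omega^k$ with $k\ge0$ otherwise.
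\end{lemma}

\begin{proof}
Remove all frozen factors, and apply $\te_i^{\max}$ whenever $\varphi_i=0<\eps_i$. Repeat as long as possible. The process stops, because each such reflection lowers the height of $\beta$ and no step raises it. In the final monomial, $\eps_i>0$ implies $\varphi_i>0$.

Every element of the table with $\varphi_1=1$ is incompatible with $\Delta_2$, so $\Delta_2$ does not occur. For the same reason $\Delta_{13}$ and $\Delta_{124}$ do not occur. The table then shows that $\Delta_{14}$ requires $\Delta_{23}$, and that each of $\Delta_{23}$ and $\Delta_{24}$ requires $\Delta_{14}$. So the monomial is
\[
\Delta_{14}^x\Delta_{23}^y\Delta_{24}^z\quad(x,y\ge1)\qquad\text{or}\qquad\Omega^k\Delta_3^p\Delta_{134}^q .
\]
In the first case $\eps_2=0$, and the reflection $\tf_2^{\max}$ turns $\Delta_{24}$ into the frozen minor $\Delta_{34}$. In the second case $\eps_1=\eps_3=0$, and the reflections $\tf_3^{\max}$ and $\tf_1^{\max}$ turn $\Delta_3$ and $\Delta_{134}$ into the frozen minors $\Delta_4$ and $\Delta_{234}$.

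A monomial satisfying (b) admits a reflection only at $i=2$, and this fixes $\Delta_{14}$ and $\Delta_{23}$. Reflections are invertible, so all our steps preserve both (b) and its negation.
\end{proof}

\begin{lemma}\label{lem-omega}
The basis element $\Omega^k$ is positive.
\end{lemma}

\begin{proof}
Suppose not, and let $S,S'\in B(\mu)$ be given by Lemma \ref{lem-minimal}. Like $\Omega^k$, they have $\eps_1=\eps_3=0$ and content $(k,k,k,k)$. Hence they also have $\varphi_1=\varphi_3=0$. By the table, their monomials have the form $\Omega^p(\Delta_{12}\Delta_{34})^q$, up to a power of $\Delta_{1234}$. The shape $\mu$ determines $p$ and $q$, so $S=S'$.

Put $a=p+q$. Since $e_2\Omega=\Delta_2\Delta_{124}$, the module $S$ has the word $2^q1^a3^a2^a$. Let $D$ be the simple module of $\Omega^k$, and put
\[
M=E_2^{(a)}D,\qquad M'=E_1^{(a)}E_3^{(a)}M,\qquad X=E_2^{(q)}M'.
\]
By Lemma \ref{lem-minimal} and Proposition \ref{prop-klr}, $X$ has an endomorphism that is not natural. We show in three steps that this is impossible.

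\emph{Step 1.} The class of $M$ is $\binom ka\Omega^{k-a}(\Delta_2\Delta_{124})^a$, a multiple of one basis element. So all composition factors of $M$ are isomorphic. Let $y_1,\dots,y_a$ be the dots on $E_2^a$, and let $\m$ be the ideal of symmetric polynomials in them without constant term.

Let $\pi:P\to M$ be a projective cover over the cyclotomic algebra. The map $z\mapsto z\pi$ from $\End M$ to $\Hom(P,M)$ is injective, and by (U3) it is bijective. Hence $M/\m M$ is simple. By exactness, $D'=M'/\m M'$ is the simple module of $\Omega^{k-a}$.

\emph{Step 2.} We claim that $\m$ preserves every submodule of $X$. Let $x_1,\dots,x_a$ be the dots of color $1$ on $E_1^aE_2^aD$, and put $c(u)=\prod_j(u-y_j)$. Move the last strand of color $1$ across the $a$ strands of color $2$ and back. The result is $\pm c(x_a)$, and it factors through $E_1D=0$. So $c(x_a)$ acts by zero.

By the nil-Hecke relations, the polynomials acting by zero are closed under divided differences in $x_1,\dots,x_a$. Newton's interpolation formula now gives $c(u)=\prod_r(u-x_r)$. Thus $\m$ acts on $X$ by symmetric polynomials in the removed dots of color $1$.

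Symmetric polynomials of positive degree in \emph{all} dots of color $1$ are central in $R(\beta)$, and so vanish on $D$. Therefore $\m$ acts on $X$ by symmetric polynomials in the remaining dots of color $1$. These belong to the algebra over which $X$ is a module, and the claim follows.

\emph{Step 3.} We have $X/\m X=E_2^{(q)}D'$. Take a projective cover $P'$ of this module and lift it to $\pi':P'\to X$. Since $\m$ acts nilpotently and preserves the image of $\pi'$, the map $\pi'$ is surjective.

As in Step 1, (U3) shows that every map $P'\to X/\m X$ is induced by $z\pi'$, where $z$ is a symmetric polynomial in the $q$ new dots. So $\Hom(P',X)$ is spanned by the maps $z\pi'$ modulo $\m\Hom(P',X)$. By iteration, every map $P'\to X$ equals $z\pi'$ for some natural $z\in\End X$. Applying this to $\phi\pi'$ with $\phi\in\End X$, we obtain $\phi=z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-four}]
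Conditions (a) and (b) are equivalent by Theorem \ref{thm-moves}, Proposition \ref{prop-neg-four}, and Lemmas \ref{lem-reduction} and \ref{lem-omega}.

Up to the factors $\Delta_{\{1,\dots,r\}}$, the monomials satisfying (b) are
\[
\Delta_{14}^x\,\Delta_{23}^y\,\Delta_{13}^z\,\Delta_{24}^u\,\Delta_4^s\,\Delta_{34}^v\,\Delta_{234}^w,\qquad x,y\ge1,\quad zu=0 .
\]
By (B3), such a monomial has $t_{14}=s$, $t_{13}=v$, $t_{34}=w$ and
\[
t_{12}=y+u+w,\qquad t_{23}=y+z+w,\qquad t_{24}=x+u+v .
\]
For any $t_{rj}\ge0$ these equations have a unique integer solution with $z,u\ge0$ and $zu=0$. In it
\[
y=\min(t_{12},t_{23})-t_{34},\qquad x=\min(t_{12},t_{23})-(t_{12}+t_{13}-t_{24}).
\]
The numbers $t_{rj}$ with $r<j$ determine $b_T$ up to the factors $\Delta_{\{1,\dots,r\}}$. So (b) is equivalent to (c). Finally, if the letter $4$ is absent, then $t_{24}=0$ and (c) fails.
\end{proof}

\subsection{Central characters}

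\begin{theorem}\label{thm-blocks}
All irreducible highest weight $\gl_N$-modules with a given central character are positive if and only if each class of coordinates has $m\le3$, or has $m=4$ and satisfies \eqref{eqn-block}.
\end{theorem}

\begin{proof}
The weights in question are obtained by permuting the coordinates of $\lambda+\rho$. By Theorem \ref{thm-moves} we must decide when there is a negative tableau of content $(n_1,\dots,n_m)$, where all $n_j\ge1$. For $m\le3$ there is none.

Let $m=4$. The content of every factor compatible with $\Delta_{14}\Delta_{23}$ satisfies $|n_2-n_3|\le n_1+n_4$, and for $\Delta_{14}$ the difference of the two sides is $2$. So a negative tableau has $|n_2-n_3|\le n_1+n_4-2$.

Conversely, assume this inequality. If $n_2\ge n_3$, write $n_2-n_3=p+q$ with $0\le p<n_1$ and $0\le q<n_4$. Then
\[
\Delta_{14}\,\Delta_{23}^{n_3}\,\Delta_{12}^p\,\Delta_{24}^q\,\Delta_1^{n_1-1-p}\,\Delta_4^{n_4-1-q}
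\]
is a negative basis element of the required content. If $n_3\ge n_2$, use $\Delta_{23}^{n_2}$, $\Delta_{13}$ and $\Delta_{34}$ in the same way.

Let $m\ge5$. Take the hook tableau of the given content with first column $1,2,5$. Delete all letters greater than $5$. The operator $\te_1^{\max}$ turns every $2$ of the first row into $1$, and $\tf_4^{\max}$ turns all letters $4$ but one into $5$. After removing the frozen minors $\Delta_1$ and $\Delta_5$ we obtain $T_{n_3}$. By Proposition \ref{prop-neg-five} and Theorem \ref{thm-moves}, the original tableau is negative.
\end{proof}

\subsection{Cup diagram case}

We now allow any number of letters. Encode a tableau by the sequence $A_1,\dots,A_m$, where $A_i$ is the set of columns containing $i$. Put $u_c=\{1,\dots,c\}$ for $c\ge0$ and $d_c=\{1,\dots,c-1,c+1\}$ for $c\ge1$. Assume that $|A_1|\ge\dots\ge|A_m|$, and call the interval on which $|A_i|=c$ the \emph{zone} $c$.

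We say that the tableau is \emph{banded} if each zone $c$ is a word in $u_c$ and $d_c$, and every initial segment of this word has at least as many $u_c$ as $d_c$. Any such sequence defines a tableau. In each zone, match every $d_c$ with a preceding $u_c$ in the manner of brackets. We call the matched pairs \emph{cups} and the unmatched $u_c$ \emph{lines}. Two cups of a zone are \emph{neighbors} if one begins immediately after the other ends.

\begin{theorem}\label{thm-cups}
A banded tableau is positive if and only if it has no neighboring cups.
\end{theorem}

For standard tableaux there is a single zone, with $c=1$, and we recover the main theorem of \cite{MMM}. Our proof does not use that result.

\begin{proof}
Let $T$ be banded. The bracketing rule gives $\eps_i(T)=1$ if $(A_i,A_{i+1})=(u_c,d_c)$ is an innermost cup, and $\eps_i(T)=0$ otherwise. At an innermost cup, $\te_i$ replaces $(u_c,d_c)$ by $(u_{c+1},u_{c-1})$. We then move $u_{c+1}$ to the left and $u_{c-1}$ to the right, until both leave zone $c$. Each move is an operator $\te_j$ applied where $A_j\subset A_{j+1}$ and $|A_{j+1}|=|A_j|+1$. It swaps the two sets, and $\eps_j=1$ there.

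We call this procedure \emph{opening} the cup. Its result is banded. The cup has disappeared, a line has been added at the right end of zone $c+1$, and a line has been added at the left end of zone $c-1$.

Suppose that $T$ has two neighboring cups. Open all cups inside them, and restrict to their four endpoints. Up to frozen minors we get the tableau with rows $12$ and $34$, which satisfies \eqref{eqn-four}. By Theorem \ref{thm-moves}, $T$ is negative.

Now let $T$ be any banded tableau, and $L$ a simple $\g$-module with tableau $T$. Let $S\in B(\mu)$ have the same content as $T$, and assume that $E_{\B i}L\ne0$ for all words $\B i$ of $S$. We claim that there is a set $\Sigma$ of cups of $T$ with two properties:
\begin{itemize}
\item[(i)] $S$ has the sets $d_c$ at the right ends of the cups in $\Sigma$, and the sets $u_c$ everywhere else;
\item[(ii)] for some word $\B i$ of $S$, the module $E_{\B i}L$ is simple, and its tableau is obtained by successively opening the cups in $\Sigma$.
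\end{itemize}

We use induction on the number of cups. If $S$ is the highest element of $B(\mu)$, take $\Sigma$ empty. Otherwise $\eps_i(S)>0$ for some $i$. Our assumption gives $\eps_i(S)\le\eps_i(T)$, so both numbers equal $1$ and $T$ has an innermost cup at $i$. The assumption passes to $\te_iS$ and the simple module $E_iL$.

At each further step $\te_j$ of the opening of this cup, the $j$-th coordinate of the weight is $-1$. This forces $\eps_j\ge1$ on the side of $S$, so again both values equal $1$ and the assumption is preserved. Apply the induction hypothesis after the opening, and undo the steps by the operators $\tf_j$. This gives (i) and (ii), with the opened cup added to $\Sigma$.

Finally, suppose that $T$ has no neighboring cups but is negative. Take $S,S'$ from Lemma \ref{lem-minimal}. Let $\Sigma,\Sigma'$ and $\B i,\B j$ be the corresponding sets and words. Since $C_L(E_{\B i},E_{\B j})\ne0$, the simple modules $E_{\B i}L$ and $E_{\B j}L$ are isomorphic.

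By (i), the shape $\mu$ determines how many cups are opened in each zone. Hence it determines how many lines are added at the ends of each zone. The lines of $T$ cut each zone into gaps, and each gap contains at most one nest of cups. So the tableau of $E_{\B i}L$ shows how many cups were opened in each nest. Cups are opened from the inside, so $\Sigma=\Sigma'$, and $S=S'$ by (i).

We may therefore take $\B j=\B i$. But $E_{\B i}L$ is simple, so $C_L(E_{\B i},E_{\B i})=0$. This is a contradiction.
\end{proof}

\subsection{Concluding remarks}

Theorem \ref{thm-moves} says more than consecutive patterns do, even in the principal block. The standard tableau with columns $1247$, $36$, $5$ is one of the minimal negative patterns listed in \cite{CM1}. Apply $\te_4,\te_5,\te_6,\tf_4,\tf_5$ in this order; each of these steps is maximal. Restricting to the letters $1,\dots,5$ then gives $T_1$. So this example is explained by a smaller one, through singular weights.

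We do not know whether every negative standard tableau can be reduced by the operations of Theorem \ref{thm-moves} to one of the families in Propositions \ref{prop-neg-four} and \ref{prop-neg-five}. If it can, this would solve Kostant's problem for the principal block of $\gl_N$.

\end{sloppy}

\small
\begin{thebibliography}{99}

\bibitem{BZ} A.~Berenstein, A.~Zelevinsky, String bases for quantum groups of type $A_r$, Adv. Soviet Math. 16, Part 1 (1993), 51--89.

\bibitem{Br} J.~Brundan, On the definition of Kac--Moody 2-category, Math. Ann. 364 (2016), 353--372.

\bibitem{BK1} J.~Brundan, A.~Kleshchev, Representations of shifted Yangians and finite $W$-algebras, Mem. Amer. Math. Soc. 196 (2008), no.~918.

\bibitem{BK2} J.~Brundan, A.~Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras, Invent. Math. 178 (2009), 451--484.

\bibitem{BSW} J.~Brundan, A.~Savage, B.~Webster, Heisenberg and Kac--Moody categorification, arXiv:1907.11988.

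\bibitem{CR} J.~Chuang, R.~Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, Ann. of Math. 167 (2008), 245--298.

\bibitem{CM0} S.~Creedon, V.~Mazorchuk, Consecutive patterns, Kostant's problem and type $A_6$, 2025.

\bibitem{CM1} S.~Creedon, V.~Mazorchuk, Kostant cuspidal permutations, arXiv:2601.09824.

\bibitem{CM2} S.~Creedon, V.~Mazorchuk, Kostant's problem for permutations of shape $(n-2,1,1)$ and $(n-3,2,1)$, arXiv:2601.19537.

\bibitem{GLS} C.~Geiss, B.~Leclerc, J.~Schr\"oer, Semicanonical bases and preprojective algebras, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 193--253.

\bibitem{Jo} A.~Joseph, Kostant's problem, Goldie rank and the Gelfand--Kirillov conjecture, Invent. Math. 56 (1980), 191--213.

\bibitem{Ka} J.~K{\aa}hrstr\"om, Kostant's problem and parabolic subgroups, arXiv:0806.2917.

\bibitem{KM} J.~K{\aa}hrstr\"om, V.~Mazorchuk, A new approach to Kostant's problem, Algebra Number Theory 4 (2010), 231--254.

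\bibitem{KK} S.-J.~Kang, M.~Kashiwara, Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras, Invent. Math. 190 (2012), 699--742.

\bibitem{KST} E.~Karolinsky, A.~Stolin, V.~Tarasov, Irreducible highest weight modules and equivariant quantization, Adv. Math. 211 (2007), 266--283.

\bibitem{Kas} M.~Kashiwara, Global crystal bases of quantum groups, Duke Math. J. 69 (1993), 455--485.

\bibitem{KL1} M.~Khovanov, A.~Lauda, A diagrammatic approach to categorification of quantum groups I, Represent. Theory 13 (2009), 309--347.

\bibitem{KL3} M.~Khovanov, A.~Lauda, A categorification of quantum $\mathfrak{sl}(n)$, Quantum Topol. 1 (2010), 1--92.

\bibitem{KR} A.~Kleshchev, A.~Ram, Homogeneous representations of Khovanov--Lauda algebras, J. Eur. Math. Soc. 12 (2010), 1293--1306.

\bibitem{KoM} H.~Ko, V.~Mazorchuk, Addendum and corrigendum to: Some homological properties of category $\mathcal O$, V, arXiv:2611.12892.

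\bibitem{KMM} H.~Ko, V.~Mazorchuk, R.~Mr{\dj}en, Some homological properties of category $\mathcal O$, V, arXiv:2007.00342.

\bibitem{LV} A.~Lauda, M.~Vazirani, Crystals from categorified quantum groups, Adv. Math. 228 (2011), 803--861.

\bibitem{Li} P.~Littelmann, Cones, crystals, and patterns, Transform. Groups 3 (1998), 145--179.

\bibitem{Lo} I.~Losev, Highest weight $\mathfrak{sl}_2$-categorifications I: crystals, Math. Z. 274 (2013), 1231--1247.

\bibitem{MMM} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, Kostant's problem for fully commutative permutations, arXiv:2205.09090.

\bibitem{Ma} V.~Mazorchuk, The tale of Kostant's problem, arXiv:2308.02839.

\bibitem{MS1} V.~Mazorchuk, C.~Stroppel, Categorification of (induced) cell modules and the rough structure of generalised Verma modules, Adv. Math. 219 (2008), 1363--1426.

\bibitem{MS2} V.~Mazorchuk, C.~Stroppel, Categorification of Wedderburn's basis for $\C[S_n]$, Arch. Math. 91 (2008), 1--11.

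\bibitem{Ro} R.~Rouquier, 2-Kac--Moody algebras, arXiv:0812.5023.

\bibitem{VV} M.~Varagnolo, E.~Vasserot, Canonical bases and KLR-algebras, J. Reine Angew. Math. 659 (2011), 67--100.

\end{thebibliography}

\end{document}
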